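\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{Beyond the Gumbel law: the leading particle in symmetric exclusion with particle-dependent rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider nearest-neighbor symmetric exclusion on $\Z$, started from a step, in which the $k$th particle from the right jumps at its own rate $1/m_k$. For equal rates, the right-most particle is known to have a Gumbel limit. We find its limit law for all bounded rates, for almost every realization of stationary random rates, and for a class of growing rates.

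Let $S_k=m_1+\cdots+m_k$. If $\sum_k 1/S_k=\infty$, the particle is superdiffusive. After centering and scaling by means of an explicit system of ordinary differential equations, it converges in law to $\sum_k (E_k-1)/S_k$, where the $E_k$ are independent standard exponentials. This law determines every rate, and it is of Gumbel type only when all the rates agree. If $\sum_k 1/S_k<\infty$, the particle is diffusive, and its limit is described by Gaussian variables conditioned to be ordered.

The proofs use neither duality nor negative dependence. They trap the system between two processes whose gaps are exactly independent, although they are out of equilibrium.
\end{abstract}

\section{Introduction}

We consider an exclusion process on $\Z$ whose particles are not identical. Fix positive numbers $m_1,m_2,\ldots$, called masses. Particle $k$ attempts a jump to each neighboring site at rate $1/m_k$, and the attempt fails if that site is occupied. The order of the particles never changes, so this is a model of single-file diffusion in a mixture.

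Let $X^{(k)}_t$ be the position of particle $k$. We start from the step configuration $X^{(k)}_0=1-k$, and write $X_t=X_t^{(1)}$ for the right-most particle. In terms of the displacements and gaps
\[
h_k(t)=X^{(k)}_t+k-1,\qquad \zeta_k=h_k-h_{k+1}\ge0,
\]
and with $\zeta_0=\infty$, the generator is
\[
\sL f(h)=\sum_{k\ge1}\frac1{m_k}\Big(1_{\{\zeta_{k-1}\ge1\}}[f(h+e_k)-f(h)]+1_{\{\zeta_k\ge1\}}[f(h-e_k)-f(h)]\Big).
\]
Here $e_k$ is the $k$th unit vector. The behavior of $X_t$ will be governed by
\[
S_k=m_1+\cdots+m_k,\qquad R_k=\sum_{j=1}^k\frac1{S_j}.
\]

\subsection{Main problem and context}

When $m_k\equiv2$, the process is the simple symmetric exclusion process. Arratia \cite{Arr} proved that $X_t/\sqrt t-\sqrt{\log t}\to0$ almost surely, and asked for the law of the fluctuations. Conroy and Sethuraman \cite{CS} answered this question:
\begin{equation}\label{eq:gumbel}
\P\Big(\frac{X_t}{b_t}-a_t\le x\Big)\to e^{-e^{-x}},\qquad
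a_t=\log\frac{t}{\sqrt{2\pi}\log t},\qquad b_t=\sqrt{\frac t{\log t}}.
\end{equation}
They also treated longer jumps and periodic steps. Extensions to higher dimensions and to $K$-exclusion are given in \cite{CS2,CGS}. In each of these works, the extremes behave like those of independent walks. Duality gives the mean number of particles beyond a level, and negative dependence \cite{BBL} leads to a Poisson limit for that number.

This leaves open whether the Gumbel law belongs to single-file motion, or only to systems of identical particles. As soon as two masses differ, the set of occupied sites is no longer a Markov process. There is then no stirring representation, and no system of independent walks with the same mean density.

Files with unequal diffusion constants have a substantial literature. Aslangul \cite{Asl} considered the edge particle of a finite cluster with random diffusion constants. A tagged particle in the bulk was studied in \cite{ALLS}, and a fractional Brownian limit for it was proved by Gon\c calves and Jara \cite{GJ}. Closest to our setting are the papers of Menshikov, Popov and Wade \cite{MPW1,MPW2} on semi-infinite systems with particle-dependent rates. They obtain laws of large numbers, recurrence criteria and bounds on the rate of escape of the extreme particle, mainly when the gaps have a stationary product law. Symmetric rates with $S_k\to\infty$ admit no such law. To our knowledge, no limit law for $X_t$ was known for unequal symmetric rates.

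\subsection{Discussion of results}

We obtain the joint limit law of the leading particles under a single growth condition on $S_k$. The condition holds whenever the rates are bounded. No regularity or averaging of the masses is assumed.

If $R_\infty=\infty$, then $X_t$ is superdiffusive, and its fluctuations converge to
\[
\sum_{k\ge1}\frac{E_k-1}{S_k}
\]
(Theorem \ref{main}). The centering and the scale come from one deterministic system of equations. The masses do not average out in the limit. In fact, all of them can be recovered from the limit law. Thus the Gumbel law is one point of an infinite-dimensional family, and changing the rate of a single particle changes the type of the limit.

When the masses have an average, for instance when they are i.i.d.\ with a moment of order greater than one, the normalization is that of \eqref{eq:gumbel}, with an explicit shift (Theorem \ref{arratia}). The case $m_k\equiv2$ gives a new proof of \eqref{eq:gumbel}.

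If $R_\infty<\infty$, the behavior changes. The leader moves on the scale $\sqrt t$, and $X_t/\sqrt t$ has a nondegenerate limit (Theorem \ref{diffusive}).

\subsection{Proof technique}

Let $p_k$ be the probability that gap $k$ is empty, with $p_0=0$. The mean velocity of particle $k$ is $(p_k-p_{k-1})/m_k$. If the leading particles share a small velocity $v$, then $p_k\approx vS_k$. In local equilibrium, the gaps are then independent, and approximately exponential with rates $vS_k$. This picture is familiar from Jackson networks \cite{Jac,MPW1}, and from the traveling stationary states of competing Brownian particles \cite{ST}. For equal masses, it is R\'enyi's representation of order statistics \cite{Ren}.

The difficulty is that $X_t$ is the sum of all the gaps, so the picture must hold with a total error $o(1/v)$. For equal masses, about $\sqrt t$ gaps contribute, while the time scales of the leader and of the bulk differ only by a factor $\log t$.

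Our argument has three parts. First, a maximum principle gives bounds on the deterministic equations which hold for arbitrary masses. One of them is a discrete form of the B\'enilan--Crandall estimate \cite{BC}. Second, we add moves to the dynamics, each of which shifts a block of particles, so that the gaps are \emph{exactly} independent and geometric at all times. We do this for parameters that are slightly perturbed in either direction. The perturbation produces a push on the first few particles, which dominates the random drift of the added moves. Third, a convexity inequality for the basic coupling, in the spirit of \cite{Rez}, shows that the two modified processes trap the original one.

\subsection*{Notation}
Throughout, $E_1,E_2,\ldots$ are independent exponential variables with mean one. A geometric variable with parameter $p$ takes the value $n\ge0$ with probability $p(1-p)^n$. We write $x^\pm$ for positive and negative parts, a dot for a time derivative, and $\Rightarrow$ for convergence in law. For sequences, $\Rightarrow$ refers to finite-dimensional distributions. Constants $C$ may change from line to line. In Sections \ref{proofs} and \ref{coupling}, $C$ is absolute, and $C_K$ depends only on $K$ and the masses.

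\subsection*{Contents}
Section \ref{results} states the results, and Section \ref{props} collects basic properties of the process. Section \ref{proofs} proves Theorems \ref{main} and \ref{arratia}, using the analysis of the centering in Section \ref{ode} and the coupling in Section \ref{coupling}. Section \ref{diff} proves Theorem \ref{diffusive}. The Appendix contains two calculus lemmas.

\section{Main results}\label{results}

We assume the following throughout.

\begin{condition}\label{cond}
$\sum_{k\ge1}(\log k)/S_k^2<\infty$.
\end{condition}

This holds if $\liminf_k S_k/k>0$. In particular, it holds for bounded rates. By the ergodic theorem, it also holds almost surely for any stationary sequence of positive masses. Under Condition \ref{cond}, the series
\[
W_k=\sum_{j\ge k}\frac{E_j-1}{S_j}
\]
converge in $L^2$. Since they do so exactly when $\sum_jS_j^{-2}<\infty$, the condition is within a logarithm of what is needed to define them.

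The centering is given by the equations
\begin{equation}\label{eq:ode}
m_k\dot y_k=p_k-p_{k-1},\qquad p_k=\frac1{1+y_k-y_{k+1}},\qquad p_0=0,\qquad y_k(0)=0,\qquad k\ge1.
\end{equation}
Precisely, let $y^N$ solve the first $N$ equations with $y_{N+1}\equiv0$. By Lemma \ref{apriori}, $y^N$ increases to a solution $y$ of \eqref{eq:ode}. We set $v(t)=\dot y_1(t)$.

\begin{theorem}\label{main}
Suppose that $R_\infty=\infty$. Then, as $t\to\infty$, we have $v(t)\to0$, $y_1(t)/\sqrt t\to\infty$, and
\[
\Big(v(t)\big(X^{(k)}_t-y_k(t)\big)\Big)_{k\ge1}\Rightarrow(W_k)_{k\ge1}.
\]
\end{theorem}

For masses with an average, the normalization is explicit.

\begin{theorem}\label{arratia}
Suppose that $S_k=mk+O(k^{1-\alpha})$ for some $m>0$ and $\alpha\in(0,1)$. Let $\tau=2t/m$, and recall $a_t,b_t$ from \eqref{eq:gumbel}. Then, as $t\to\infty$,
\[
\Big(\frac{X_t^{(k)}}{b_\tau}-a_\tau\Big)_{k\ge1}\Rightarrow
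\Big(\lim_{n\to\infty}\Big[\sum_{j=k}^n\frac{mE_j}{S_j}-\log n\Big]\Big)_{k\ge1}.
\]
\end{theorem}

For the remaining case, let $Z^n=(Z^n_1,\ldots,Z^n_n)$ have density proportional to
\begin{equation}\label{eq:cone}
\exp\Big(-\frac14\sum_{k=1}^nm_kz_k^2\Big)\,1_{\{z_1\ge\cdots\ge z_n\ge0\}}.
\end{equation}

\begin{theorem}\label{diffusive}
Suppose that $R_\infty<\infty$. Then $Z^n\Rightarrow Z$ as $n\to\infty$, where $Z_1$ is finite, nonnegative and not constant. Moreover, as $t\to\infty$,
\[
\big(X^{(k)}_t/\sqrt t\big)_{k\ge1}\Rightarrow Z.
\]
\end{theorem}

\begin{remark}\label{type}
For $z<m_1$,
\[
\E e^{zW_1}=\prod_{j\ge1}\frac{e^{-z/S_j}}{1-z/S_j}.
\]
The right side is meromorphic, and its poles are exactly $S_1,S_2,\ldots$. Hence the law of $W_1$ determines all the masses, and its type determines them up to a common factor. For equal masses, $W_1$ is of Gumbel type, since $\sum_{j\le n}E_j/j$ has the law of $\max_{j\le n}E_j$. The variable $Z_1$ is bounded below, so it is never of Gumbel type. By convergence of types, \emph{$X_t$ has a Gumbel limit under some normalization if and only if all the rates are equal.}
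\end{remark}

\begin{remark}
Suppose that only the leader is different, say $m_1=2\beta$ and $m_k=2$ for $k\ge2$. Then $\exp(-\sum_{j\le n}2E_j/S_j)$ has the Beta$(\beta,n)$ law, and Theorem \ref{arratia} gives
\[
\P\Big(\frac{X_t}{b_t}-a_t\le x\Big)\to\frac1{\Gamma(\beta)}\int_{e^{-x}}^\infty u^{\beta-1}e^{-u}\,du.
\]
For i.i.d.\ masses, the theorems give quenched limit laws. With a moment of order greater than one, Theorem \ref{arratia} applies almost surely, by the Marcinkiewicz--Zygmund law. With a regularly varying tail of index less than one, Theorem \ref{diffusive} applies almost surely.
\end{remark}

\begin{remark}
The scales in Theorem \ref{main} can be read from the bounds
\begin{equation}\label{eq:scales}
tv\le y_1\le2tv,\qquad
\frac14\sum_{k:\,S_k\le1/(2v)}\frac1{S_k}\le tv^2\le2\sum_{k:\,S_k\le2/v}\frac1{S_k},
\end{equation}
proved in Section \ref{ode}. For example, let $S_k$ be of order $k^\gamma$ with $1/2<\gamma<1$. Then $X_t$ is of order $t^{1/(1+\gamma)}$, with fluctuations of order $t^{\gamma/(1+\gamma)}$.
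\end{remark}

\begin{remark}
The proof of Theorem \ref{main} also applies to $N$ particles in front of a fixed wall, with $y^N$ in place of $y$, when $N\to\infty$ with $t$ at any rate. We do not treat longer jumps, steps of density less than one, or rates which grow so fast that Condition \ref{cond} fails.
\end{remark}

\section{Properties of the process}\label{props}

\subsection{Construction and monotonicity}

Give particle $k$ two Poisson clocks of rate $1/m_k$, one for each direction. Particle $k+1$ cannot move before particle $k$ has moved. So the first jump time $T_k$ of particle $k$ is at least a sum of independent exponentials with means $m_1,\ldots,m_k$. Since $S_k\to\infty$, we have $T_k\to\infty$ almost surely, and the process is well defined.

The \emph{$N$-system} $h^N$ is obtained by freezing particle $N+1$, so that $h^N_{N+1}\equiv0$. It agrees with $h$ before time $T_{N+1}$.

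Two systems run with the same clocks stay ordered, provided that they start ordered and their $(N+1)$st particles remain ordered. Indeed, suppose that particle $k$ has the same position in both. If it can jump right in the lower system, it can do so in the upper one. If it can jump left in the upper system, it can do so in the lower one. In particular,
\begin{equation}\label{eq:mono}
h^N_k(t)\le h_k(t)\le h^N_k(t)+\sup_{s\le t}h_{N+1}(s),\qquad k\le N.
\end{equation}

\subsection{Product geometric laws}

We regard the $N$-system as a Markov chain on the gaps $(\zeta_1,\ldots,\zeta_N)$, and write $\sL^*$ for its forward operator. The next computation is the one behind Jackson's theorem \cite{Jac}.

\begin{lemma}\label{adjoint}
Under $\mu$, let the gaps be independent and geometric with parameters $p_k=1-q_k\in(0,1)$. Put $p_0=0$, $u_k=(p_k-p_{k-1})/m_k$ for $k\le N$, $u_{N+1}=0$, and $\chi_k=1_{\{\zeta_k\ge1\}}/q_k$. Then
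\[
\frac{\sL^*\mu}{\mu}=\sum_{k=1}^N(u_k-u_{k+1})(\chi_k-1).
\]
\end{lemma}

\begin{proof}
Set $q_0=\chi_0=1$. The jumps of particle $k$ contribute
\[
\frac1{m_k}\big(\chi_kq_{k-1}+\chi_{k-1}q_k-\chi_{k-1}q_{k-1}-\chi_kq_k\big)=u_k(\chi_k-\chi_{k-1}).
\]
Now sum by parts.
\end{proof}

\subsection{A convexity inequality}

\begin{lemma}\label{convex}
Let $h,h'$ be two $N$-systems run with the same clocks, and put $d_k=h_k-h_k'$. Let $\Psi$ be convex and vanish on $(-\infty,0]$, and let $A\ge0$. Then the generator of the pair, applied to $\sum_{k\le N}m_k\Psi(d_k-A)$, is nonpositive.
\end{lemma}

\begin{proof}
The vector $d$ changes only through a gap which is empty in exactly one system. Suppose that $\zeta_k=0<\zeta'_k$, so that $d_k+1\le d_{k+1}$. A left attempt of particle $k$ raises $d_k$ by one. A right attempt of particle $k+1$ lowers $d_{k+1}$ by one. The masses cancel the rates, and the total contribution is
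\[
[\Psi(d_k+1-A)-\Psi(d_k-A)]-[\Psi(d_{k+1}-A)-\Psi(d_{k+1}-1-A)]\le0.
\]
When $k=N$, the second bracket is absent, and the first is zero because $d_N+1\le0$. The case $\zeta'_k=0<\zeta_k$ is the same with $d_k$ and $d_{k+1}$ interchanged. In that case, for $k=N$, the only move lowers $d_N$.
\end{proof}

\section{Proofs of main theorems}\label{proofs}

Unless stated otherwise, in Sections \ref{proofs}--\ref{coupling} the letters $h$ and $y$ refer to the $N$-system and to $y^N$. Put
\begin{gather*}
w_k=\dot y_k,\qquad v=w_1,\qquad \rho_k=y_k-y_{k+1},\qquad r_k=1+\rho_k=1/p_k,\qquad q_k=1-p_k,\\
\theta_k=\frac{\dot\rho_k}{r_k}=-\frac{\dot p_k}{p_k},\qquad \theta=\theta_1=-\frac{\dot v}v,\qquad\Lambda=tv^2,\qquad
\sigma_k^2=\sum_{j=k}^N\rho_jr_j,\qquad \eps_k^2=\sum_{j\ge k}\frac1{S_j^2}.
\end{gather*}
A geometric variable with parameter $p_k$ has mean $\rho_k=q_kr_k$ and variance $\rho_kr_k$. The phrase ``as $t,N\to\infty$'' means that $\min(t,N)\to\infty$. The next two lemmas are proved in Section \ref{ode}.

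\begin{lemma}\label{apriori}
The solution $y^N$ exists for all time, and $\rho_k(t)>0$ for $t>0$ and $k\le N$. Moreover,
\begin{equation}\label{eq:theta}
0\le\theta_N\le\cdots\le\theta_1\le\frac1{2t+m_1}.
\end{equation}
The sequence $w_k\ge0$ is nonincreasing in $k$, the sequence $p_k\le1$ is nondecreasing in $k$, and
\begin{equation}\label{eq:basic}
S_kw_k\le p_k\le S_kv,\qquad\sum_km_ky_k\le t,\qquad tv\le y_1\le2tv.
\end{equation}
As $N\to\infty$, $y^N$ increases to a solution of \eqref{eq:ode}, and the velocities converge.
\end{lemma}

\begin{lemma}\label{asym}
Suppose that $R_\infty=\infty$. As $t,N\to\infty$, we have $v\to0$, $\Lambda\to\infty$ and $v\Lambda\log\Lambda\to0$. For each fixed $k$,
\[
w_k\sim v,\qquad p_k\sim vS_k,\qquad\limsup v\sigma_k\le2\eps_k.
\]
\end{lemma}

For $K\ge1$ and $0<|\delta|\le1/2$, define perturbed parameters
\begin{equation}\label{eq:hat}
\hat p_k=p_k-\delta\,p_{k\wedge K}\,q_{k\vee K}.
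\end{equation}
Define $\hat q_k,\hat r_k,\hat\rho_k$ from $\hat p_k$ as above. Since $p_k$ is nondecreasing in $k$,
\begin{equation}\label{eq:comparable}
\hat p_k/p_k\in[1/2,3/2],\qquad\hat q_k/q_k\in[1/2,3/2].
\end{equation}
The following is the central estimate. It is proved in Section \ref{coupling}.

\begin{prop}\label{barrier}
Suppose that $R_\infty=\infty$. Fix $K\ge1$, $0<|\delta|\le1/2$ and $\eta>0$. For large $t$ and $N$, one can couple $h(t)$ with a random variable $A\ge0$ and a configuration $\hat h$, whose gaps are independent and geometric with parameters $\hat p_k(t)$, so that the following holds. As $t,N\to\infty$,
\[
\limsup v\,\E A\le C\eps_K+C_K|\delta|,
\]
and, for each fixed $k$,
\[
\P\big(\sgn(\delta)(h_k(t)-\hat h_k)>A+\eta/v\big)\to0.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
{\bf Step 1.} For fixed $t$, the $N$-system agrees with the infinite system with probability tending to one as $N\to\infty$. The functions $y_k$ and $v$ converge as well. So it is enough to prove
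\[
\big(v(h_k(t)-y_k(t))\big)_k\Rightarrow(W_k)_k\qquad\text{as }t,N\to\infty.
\]
The shift by $k-1$ is negligible because $v\to0$. Also, $y_1/\sqrt t\ge\sqrt\Lambda\to\infty$.

{\bf Step 2.} We find the limit of $\hat h_k=\sum_{j\ge k}\hat\zeta_j$. By Lemma \ref{asym}, $\hat p_j/v\to S_j-\delta S_{j\wedge K}$ for each $j$. By \eqref{eq:comparable}, the variance of $v\hat h_n$ is at most $Cv^2\sigma_n^2$, whose limit superior vanishes as $n\to\infty$. Therefore
\[
\big(v(\hat h_k-\E\hat h_k)\big)_k\Rightarrow W^{\delta,K},\qquad
W_k^{\delta,K}=\sum_{j\ge k}\frac{E_j-1}{S_j-\delta S_{j\wedge K}}.
\]
For large $t$ and $N$, the means satisfy
\[
|\E\hat h_k-y_k|\le\sum_j|\hat r_j-r_j|\le2|\delta|p_K\sum_jq_jr_j^2=2|\delta|p_K\sigma_1^2\le C_K|\delta|/v.
\]

{\bf Step 3.} Let $G$ be a bounded function of finitely many coordinates, nondecreasing in each and $1$-Lipschitz in the maximum norm. For $\delta>0$, Proposition \ref{barrier} and Step 2 give
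\[
\limsup\E\,G\big(v(h(t)-y(t))\big)\le\E\,G(W^{\delta,K})+C\eps_K+C_K\delta+\eta.
\]
Let $\eta\to0$, then $\delta\to0$, and then $K\to\infty$. Since $W_k^{\delta,K}\to W_k$ in $L^2$ as $\delta\to0$, the limit superior is at most $\E\,G(W)$. Taking $\delta<0$ gives the matching lower bound. Multiples of such functions $G$ approximate the indicators of upper orthants, so convergence in law follows.
\end{proof}

For Theorem \ref{arratia}, we need the following, which is proved in Subsection \ref{explicit}.

\begin{prop}\label{center}
Suppose that $S_k=2k+O(k^{1-\alpha})$ with $\alpha\in(0,1)$. The solution of the infinite system \eqref{eq:ode} satisfies $v(t)\sim1/(2b_t)$, and for each $k$,
\[
\frac{y_k(t)}{b_t}-a_t\to\lim_{n\to\infty}\Big[\sum_{j=k}^n\frac2{S_j}-\log n\Big].
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{arratia}]
Multiplying all the masses by a constant is a linear change of time, so we may take $m=2$. Theorem \ref{main} and Proposition \ref{center} give $((X_t^{(k)}-y_k(t))/b_t)_k\Rightarrow(2W_k)_k$. Adding the limit of $y_k/b_t-a_t$ completes the proof.
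\end{proof}

\section{Computation of the centering}\label{ode}

\subsection{General masses}

\begin{proof}[Proof of Lemma \ref{apriori}]
We have $\dot r_k=w_k-w_{k+1}$, where $w_{N+1}=0$. Differentiating once more, and using $\dot p_k=-\theta_kp_k$, gives
\[
\ddot r_k=\frac{p_{k-1}}{m_k}(\theta_{k-1}-\theta_k)+\frac{p_{k+1}}{m_{k+1}}(\theta_{k+1}-\theta_k)-\theta_k\dot r_k.
\]
The first term is absent for $k=1$, and the second for $k=N$. Since also $\ddot r_k=(\dot\theta_k+\theta_k^2)r_k$,
\begin{equation}\label{eq:thetaeq}
\dot\theta_k=c_k^-(\theta_{k-1}-\theta_k)+c_k^+(\theta_{k+1}-\theta_k)-2\theta_k^2,
\end{equation}
where $c_k^-=p_kp_{k-1}/m_k$, and $c_k^+=p_kp_{k+1}/m_{k+1}$ for $k<N$, with $c_N^+=0$. Initially $\theta_1=1/m_1$, and $\theta_k=0$ for $k\ge2$.

Read \eqref{eq:thetaeq} as a linear system with nonnegative off-diagonal coefficients. It shows that $\theta_k>0$ for $t>0$. Comparison with $\dot u=-2u^2$ gives $\theta_k\le1/(2t+m_1)$. These bounds keep $r_k$ in a compact subset of $[1,\infty)$ on bounded time intervals, so the solution is global. The differences $\vartheta_k=\theta_k-\theta_{k+1}$, $1\le k<N$, solve
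\[
\dot\vartheta_k=c_k^-\vartheta_{k-1}+c_{k+1}^+\vartheta_{k+1}-\big(c_k^++c_{k+1}^-+2\theta_k+2\theta_{k+1}\big)\vartheta_k.
\]
They start nonnegative, and so remain nonnegative. This proves \eqref{eq:theta}.

Now $w_k=\sum_{j\ge k}\theta_jr_j$ is nonnegative and nonincreasing in $k$, and $p_k=\sum_{j\le k}m_jw_j\le1$. This gives the monotonicity of $p_k$ and the first two claims in \eqref{eq:basic}. By \eqref{eq:theta}, $v$ is nonincreasing in $t$ and $\sqrt t\,v$ is nondecreasing. Integrating gives the third claim.

Finally, the right side of the equation for $y_k$ is increasing in $y_{k\pm1}$. Since $y^{N+1}_{N+1}\ge0$, the comparison principle gives $y^N\le y^{N+1}$. Also $y_k^N\le t/S_k$ by \eqref{eq:basic}. So the limit exists, and it solves \eqref{eq:ode} by bounded convergence. The velocities converge because they are continuous functions of the positions.
\end{proof}

\begin{proof}[Proof of Lemma \ref{asym} and of \eqref{eq:scales}]
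Let $n\le N$ be the largest index with $w_n\ge v/2$. Then $p_j\ge vS_j/2$ for $j\le n$. By \eqref{eq:theta},
\begin{equation}\label{eq:wk}
v-w_{k+1}=\sum_{j\le k}\theta_jr_j\le\frac{R_k}{tv}=\frac{vR_k}{\Lambda},\qquad k\le n.
\end{equation}
Taking $k=n$, and recalling $p_n\le1$, we get
\begin{equation}\label{eq:n}
\Lambda\le2R_n,\qquad vS_n\le2.
\end{equation}
In the other direction, \eqref{eq:basic} gives
\begin{equation}\label{eq:lower}
2\Lambda\ge vy_1=v\sum_{k\le N}\rho_k\ge\sum_{k\le N}\Big(\frac1{S_k}-v\Big)^+.
\end{equation}
Letting $N\to\infty$ in \eqref{eq:basic}, \eqref{eq:n} and \eqref{eq:lower} proves \eqref{eq:scales}.

If $v\ge v_0>0$, then \eqref{eq:n} bounds $n$, and hence $t$, in terms of $v_0$. So $v\to0$ as $t\to\infty$, uniformly in $N$. Since $R_\infty=\infty$, \eqref{eq:lower} shows that $\Lambda\to\infty$, and then $n\to\infty$ by \eqref{eq:n}. Now \eqref{eq:wk} gives $w_k\sim v$ and $p_k\sim vS_k$ for fixed $k$.

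Because $S_k$ is increasing, Condition \ref{cond} implies $k\log k=o(S_k^2)$. Hence $R_k=o(\sqrt{k/\log k})$, and $R_k\log R_k=o(S_k)$. With \eqref{eq:n}, this gives $v\Lambda\log\Lambda\to0$. Lastly,
\[
\sum_{j>n}\rho_jr_j\le r_ny_1\le\frac{4t}{S_n}\le\frac{8R_n}{v^2S_n},
\]
so that $v^2\sigma_k^2\le4\eps_k^2+8R_n/S_n=4\eps_k^2+o(1)$.
\end{proof}

\subsection{Proof of Proposition \ref{center}}\label{explicit}

In this subsection, $y$ solves the infinite system, and $C$ may depend on the masses and on $\alpha$. Put $\kappa_k=S_k/2$ and $\kappa_0=0$. Lemma \ref{gauss} defines functions $P,u,H,I$ of $(t,\kappa)$, which describe the solution of the heat equation with step data in terms of the particle label $\kappa$. Define
\[
\bar y_k(t)=\sum_{j\ge k}u(t,\kappa_j),\qquad \bar p_k=\frac1{1+\bar y_k-\bar y_{k+1}}=P(t,\kappa_k),\qquad\bar p_0=0.
\]
Then $\bar y_k(0+)=0$. We compare $y$ with $\bar y$.

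{\bf Step 1.} By Lemma \ref{gauss}(a), and since $m_k=2(\kappa_k-\kappa_{k-1})$,
\[
m_k\dot{\bar y}_k-(\bar p_k-\bar p_{k-1})
=2\int_{\kappa_{k-1}}^{\kappa_k}\Big[\sum_{j:\,\kappa_j>\kappa}\partial_tu(t,\kappa_j)-\int_\kappa^\infty\partial_tu(t,z)\,dz\Big]d\kappa.
\]
By Lemma \ref{quad}, the absolute value of the right side is at most $C\int_{\kappa_{k-1}}^{\kappa_k}\partial_tI(t,\kappa)\,d\kappa$. Fix $K$. For $k>K$, this is at most $m_k\dot A(t)$, where $A(t)=CI(t,\kappa_K)$.

{\bf Step 2.} Put $D_k=y_k-\bar y_k$ and $\pi_k=p_k-\bar p_k$. Then $\pi_k$ has the sign of $D_{k+1}-D_k$, and $\pi_0=0$. Summation by parts gives
\[
\sum_{k\le M}1_{\{D_k>A\}}(\pi_k-\pi_{k-1})\le|\pi_M|.
\]
Together with Step 1, this shows that for almost every $t$,
\[
\frac d{dt}\sum_{k\le M}m_k(D_k-A)^+\le|\pi_M|+C\int_0^{\kappa_K}\partial_tI(t,\kappa)\,d\kappa.
\]
The same holds with $-D_k$ in place of $D_k$. As $M\to\infty$, both $p_M$ and $\bar p_M$ tend to one, uniformly on bounded time intervals. Integrating, and using Lemma \ref{gauss}(c), we obtain
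\begin{equation}\label{eq:avg}
\limsup_{t\to\infty}\frac1{b_tS_K}\sum_{k\le K}m_k|D_k(t)|\le CK^{-\alpha}.
\end{equation}

{\bf Step 3.} By Lemma \ref{quad},
\[
\bar y_1=\sum_{j\le K}u(t,\kappa_j)+H(t,\kappa_K)+O(I(t,\kappa_K)).
\]
Apply Lemma \ref{gauss}(b,c), and let $t\to\infty$ and then $K\to\infty$. This gives
\begin{equation}\label{eq:ybar}
\frac{\bar y_1}{b_t}-a_t\to\lim_{K\to\infty}\Big[\sum_{j\le K}\frac1{\kappa_j}-\log K\Big].
\end{equation}
The case $K=1$ of \eqref{eq:avg} now shows that $y_1\sim\sqrt{t\log t}$. Since $v=\dot y_1$ is monotone, the monotone density theorem \cite[Theorem 1.7.2]{BGT} gives $v\sim1/(2b_t)$.

Lemma \ref{asym} passes to the infinite system. Hence $\rho_j\sim1/(vS_j)\sim b_t/\kappa_j\sim u(t,\kappa_j)$ for each $j$, and so $D_k-D_1=o(b_t)$ for each $k$. Inserting this in \eqref{eq:avg} and letting $K\to\infty$, we get $D_1=o(b_t)$. The proposition follows from \eqref{eq:ybar} and $y_k=y_1-\sum_{j<k}\rho_j$. \qed

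\section{Bounds for the coupling}\label{coupling}

Here we prove Proposition \ref{barrier}. By Lemma \ref{asym}, there are $t_0$ and $N_0>K$ such that, at all times $s\ge t_0$ and for all $N\ge N_0$,
\begin{equation}\label{eq:t0}
p_K\le\delta^2,\qquad\Lambda^{-1}\le\delta^2,\qquad w_K\ge v/2,\qquad v\sigma_1\le3\eps_1,\qquad v\sigma_K\le3\eps_K.
\end{equation}
We work at times $s\in[t_0,t]$, and suppress $s$ from the notation.

\medskip
{\bf Step 1.} We compute the amount by which $\hat p$ fails to solve \eqref{eq:ode}. Put $\hat w_k=(\hat p_k-\hat p_{k-1})/m_k$, with $\hat p_0=0$ and $\hat w_{N+1}=0$. By \eqref{eq:hat}, $\hat p_k=(1-\delta q_K)p_k$ for $k\le K$, and $\hat q_k=(1+\delta p_K)q_k$ for $k\ge K$. Hence $\hat w_k=(1-\delta q_K)w_k$ for $k\le K$, and $\hat w_k=(1+\delta p_K)w_k$ for $k>K$. It follows that
\[
\hat w_k-\hat w_{k+1}=c_k\dot\rho_k-\delta w_K1_{\{k=K\}},
\]
where $c_k=1-\delta q_K$ for $k<K$, and $c_k=1+\delta p_K$ for $k\ge K$. Define
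\[
\Delta_k=\dot{\hat\rho}_k-c_k\dot\rho_k,\qquad\hat\theta_k=\hat p_k\dot{\hat\rho}_k.
\]
Differentiation gives
\[
\Delta_k=\begin{cases}
\dot\rho_k\big(c_k^{-1}-c_k\big)+\delta\theta_Kp_Kr_k\,c_k^{-2},&k<K,\\[2pt]
c_k\dot\rho_k\big(p_k^2/\hat p_k^2-1\big)-\delta\theta_Kp_Kq_k/\hat p_k^2,&k\ge K.
\end{cases}
\]
Recall that $0\le\dot\rho_k\le\theta r_k$ and $\theta_K\le\theta$. For $k<K$ we have $q_k\ge1/2$. For $k\ge K$ we have $|p_k/\hat p_k-1|\le2|\delta|p_Kq_kr_k$. In both cases,
\[
|\Delta_k|\le C|\delta|\theta\,p_{k\wedge K}\,q_kr_k^2.
\]
Consequently,
\begin{equation}\label{eq:defect}
|\Delta_k|\le C\theta\rho_k,\qquad
\sum_k|\Delta_k|\le C|\delta|\theta p_K\sigma_1^2\le C_K|\delta|\frac\theta v,\qquad
-C\theta q_k\le\hat\theta_k\le C\theta.
\end{equation}

\medskip
{\bf Step 2.} We construct a process with an exact product law. Let $\mu_s$ be the product geometric law with parameters $\hat p_k(s)$. Start $\hat h$ at time $t_0$ with gaps $\hat\zeta$ of law $\mu_{t_0}$, independently of the clocks. Let it make exclusion jumps with the same clocks as $h$.

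We add two kinds of moves. A \emph{birth} at $k$ shifts particles $1,\ldots,k$ one step to the right, and a \emph{death} at $k$ shifts them one step to the left. These moves change $\hat\zeta_k$ by $\pm1$ and leave the other gaps unchanged. Put
\[
J_k(n)=\hat\theta_k(n-\hat\rho_k)+\Delta_k,\qquad\hat\chi_k=1_{\{\hat\zeta_k\ge1\}}/\hat q_k.
\]
The rates are as follows.
\begin{itemize}
\item[(I)] At each $k\le N$, births occur at rate $J_k(\hat\zeta_k)^+$, and deaths at rate $\hat\chi_kJ_k(\hat\zeta_k-1)^-$.
\item[(II)] At $K$, there are further births at rate $\delta w_K$ if $\delta>0$, and further deaths at rate $|\delta|w_K\hat\chi_K$ if $\delta<0$.
\end{itemize}

We claim that $\hat\zeta(s)$ has law $\mu_s$ for all $s\ge t_0$. Under $\mu_s$, the net probability flow due to these moves, from a state with $\hat\zeta_k=n$ to the same state with $\hat\zeta_k=n+1$, is the probability of the first state times
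\[
J_k(n)+\delta w_K1_{\{k=K\}}=\hat\theta_k(n+1)-(\hat w_k-\hat w_{k+1}).
\]
So the added moves contribute
\[
\sum_k\Big[\hat\theta_k\Big(\frac{\hat\zeta_k}{\hat q_k}-\hat\zeta_k-1\Big)-(\hat w_k-\hat w_{k+1})(\hat\chi_k-1)\Big]
\]
to the forward operator applied to $\mu_s$, divided by $\mu_s$. By Lemma \ref{adjoint}, the exclusion jumps cancel the second term. Since $\dot{\hat q}_k=\hat\theta_k\hat p_k$, what remains is
\[
\sum_k\hat\theta_k\Big(\frac{\hat\zeta_k\hat p_k}{\hat q_k}-1\Big)=\partial_s\log\mu_s.
\]
Thus $\mu_s$ solves the forward equation. The rates grow at most linearly in $\hat\zeta$, so the chain does not explode. Its law is the minimal nonnegative solution of the forward equation, and therefore equals $\mu_s$.

\medskip
{\bf Step 3.} We bound the drift of the added moves. Let $\gamma_k$ be the sum of the two rates in (I), and let $g_k$ be the birth rate minus the death rate. These depend only on $\hat\zeta_k$. By \eqref{eq:comparable} and \eqref{eq:defect},
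\[
J_k(n)^+\le C\theta(n+\rho_k),\qquad J_k(n)^-\le C\theta q_k(n+r_k).
\]
Hence $\gamma_k\le C\theta(\rho_k+\hat\zeta_k+r_k1_{\{\hat\zeta_k\ge1\}})$. Taking expectations under $\mu_s$,
\begin{equation}\label{eq:moments}
\E\gamma_k\le C\theta\rho_k,\qquad\E g_k^2\le C\theta^2\rho_kr_k,\qquad\E g_k=\E J_k(\hat\zeta_k)=\Delta_k.
\end{equation}

Let $F\ge0$ be the rate in (II). The added moves give $\hat h_k$ the drift
\[
\beta_k=\sum_{j\ge k}g_j+\sgn(\delta)F1_{\{k\le K\}}.
\]
With $U=\sum_{j\le K}|g_j-\Delta_j|$, we have $-\sgn(\delta)\beta_k\le B$ for every $k$, where
\[
B=\sum_j|\Delta_j|+\max_{k>K}\Big|\sum_{j\ge k}(g_j-\Delta_j)\Big|+(U-F)^+.
\]
The variables $g_j-\Delta_j$ are independent and centered. By Doob's inequality, the middle term has mean at most $C\theta\sigma_K\le C\eps_K\theta/v$.

The last term is where the perturbation is needed. We have $F\ge|\delta|w_K$ unless $\hat\zeta_K=0$, so
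\[
(U-F)^+\le\frac{U^2}{|\delta|w_K}+U1_{\{\hat\zeta_K=0\}}.
\]
Also $\E U^2\le CK\theta^2\sigma_1^2\le C_K\theta^2/v^2$, and $\theta/v^2\le1/\Lambda$. By Cauchy--Schwarz and \eqref{eq:t0},
\[
\E(U-F)^+\le C_K\frac\theta v\Big(\frac1{|\delta|\Lambda}+\sqrt{p_K}\Big)\le C_K|\delta|\frac\theta v.
\]
Since $\theta/v$ is the derivative of $1/v$, these bounds and \eqref{eq:defect} give
\begin{equation}\label{eq:B}
\int_{t_0}^t\E B\,ds\le\frac{C\eps_K+C_K|\delta|}{v(t)}.
\end{equation}

Next, let $\Gamma_k=\sum_{j\ge k}\gamma_j+F1_{\{k\le K\}}$ be the total rate of added moves which shift particle $k$. Note that $\E F=|\delta|w_K$ and $\sum_jS_j\rho_j=\sum_km_ky_k$. By \eqref{eq:moments}, \eqref{eq:theta} and \eqref{eq:basic},
\begin{equation}\label{eq:Gamma}
\E\Gamma_1\le C\theta y_1+w_K\le Cv,\qquad
\E\sum_km_k\Gamma_k\le C\theta\sum_km_ky_k+S_Kw_K\le C.
\end{equation}

\medskip
{\bf Step 4.} We compare $h$ with $\hat h$. Let $d_k=\sgn(\delta)(h_k-\hat h_k)$, and define the constant
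\[
\lambda=\frac2\eta\,v(t)\log\Lambda(t).
\]
By Lemma \ref{asym}, $\lambda\Lambda(t)\to0$, so we may assume that $0<\lambda\le1$. Let $\Psi(x)=e^{\lambda x}-1-\lambda x$ for $x\ge0$, and $\Psi(x)=0$ for $x<0$. By Taylor's formula,
\begin{equation}\label{eq:taylor}
\Psi(x\pm1)-\Psi(x)\le\pm\Psi'(x)+2\lambda\Psi'(x)+2\lambda^2.
\end{equation}
Define
\[
A(s)=\max_k|d_k(t_0)|+\int_{t_0}^s(B+2\lambda\Gamma_1)\,ds',\qquad
V(s)=\sum_{k\le N}m_k\Psi\big(d_k(s)-A(s)\big).
\]
Then $V(t_0)=0$. By Lemma \ref{convex}, the exclusion jumps contribute a nonpositive drift to $V$. By \eqref{eq:taylor}, the rest of its drift is at most
\[
\sum_km_k\Big[\Psi'(d_k-A)\big(-\sgn(\delta)\beta_k+2\lambda\Gamma_k-\dot A\big)+2\lambda^2\Gamma_k\Big]\le2\lambda^2\sum_km_k\Gamma_k.
\]
Localization, Fatou's lemma and \eqref{eq:Gamma} give $\E V(t)\le C\lambda^2t$. From now on, $v$ and $\Lambda$ are evaluated at time $t$. By Markov's inequality,
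\[
\P\big(d_k(t)>A(t)+\eta/v\big)\le\frac{C\lambda^2t}{m_k\Psi(\eta/v)}
=\frac{4C\,\Lambda\log^2\Lambda}{\eta^2m_k(\Lambda^2-1-2\log\Lambda)}\to0.
\]

It remains to bound $A=A(t)$. Its first term has mean at most $\E h_1(t_0)+3y_1(t_0)\le4t_0/m_1$. By \eqref{eq:B}, \eqref{eq:Gamma} and $y_1\le2tv$,
\[
v\,\E A\le\frac{4t_0v}{m_1}+C\eps_K+C_K|\delta|+C\lambda\Lambda.
\]
The first and last terms tend to zero. This proves Proposition \ref{barrier}. \qed

\section{The diffusive regime}\label{diff}

Here we prove Theorem \ref{diffusive}. Now $h$ is the infinite system. Put
\[
Y_n=\sum_{k\le n}m_kh_k,\qquad\ell_n(t)=\int_0^t1_{\{\zeta_n(s)=0\}}\,ds,\qquad\ell_0=0.
\]
Since $\sL Y_n=1_{\{\zeta_n=0\}}$, the process $Y_n-\ell_n$ is a martingale. Its predictable quadratic variation is at most $2S_nt$. As $h_n\le Y_n/S_n$, Doob's inequality gives
\begin{equation}\label{eq:sup}
\E\sup_{s\le t}h_n(s)\le\frac{\E Y_n(t)}{S_n}+3\sqrt{t/S_n},\qquad\E Y_n(t)=\E\ell_n(t)\le t.
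\end{equation}

{\bf Step 1.} We show that the particles far from the front move little. Put $Q_k=\sum_{j\ge k}1/S_j$, which tends to zero. Fix $k$, let $c=\sqrt{Q_k/t}$, and let $M$ be the largest index with $cS_M\le1/2$. For large $t$, we have $M\ge k$.

Consider a system $h'$ in which particles $1,\ldots,M$ use the same clocks as $h$. Its particle $M+1$ starts with displacement zero, and attempts only right jumps, at rate $c/(1-cS_M)$. Start the gaps independent and geometric with parameters $cS_j$. This law is stationary for the gaps. Indeed, the expression in Lemma \ref{adjoint} equals $c(\chi_M-1)$, and the jumps of particle $M+1$ contribute $c(1-\chi_M)$.

Each particle of $h'$ has mean velocity $c$, so $\E h'_k(t)\le ct+Q_k/c$. By monotonicity, $h^M\le h'$. Since $S_{M+1}>1/(2c)$, it follows from \eqref{eq:mono} and \eqref{eq:sup} that
\[
\E h_k(t)\le3ct+Q_k/c+3\sqrt{2ct}=4\sqrt{Q_kt}+O(t^{1/4}).
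\]
Inserting this in \eqref{eq:sup} gives
\begin{equation}\label{eq:small}
\limsup_{t\to\infty}\frac1{\sqrt t}\,\E\sup_{s\le t}h_n(s)\le\frac4{S_n}\sum_{k\le n}m_k\sqrt{Q_k}+\frac3{\sqrt{S_n}}.
\end{equation}
The right side tends to zero as $n\to\infty$.

{\bf Step 2.} We show that $h^n(t)/\sqrt t\Rightarrow Z^n$ for fixed $n$. This is a heavy-traffic limit of the kind proved in \cite{Rei}. In the $n$-system,
\[
m_kh^n_k=M_k+\ell_k-\ell_{k-1},
\]
where the $M_k$ are orthogonal martingales with bounded jumps, and $\langle M_k\rangle_t=m_k(2t-\ell_k(t)-\ell_{k-1}(t))$. By Step 1 and \eqref{eq:mono}, $\E\ell_k(t)=O(\sqrt t)$. So, under diffusive scaling, the $M_k$ converge to independent Brownian motions with variances $2m_k$.

Equip $\R^n$ with the norm $|z|^2=\sum_km_kz_k^2$, and put $z_{n+1}=0$ and $e_{n+1}=0$. The term $\ell_k$ pushes $h^n$ in the direction $e_k/m_k-e_{k+1}/m_{k+1}$. This is the inward normal to the face $\{z_k=z_{k+1}\}$ of the cone in \eqref{eq:cone}. The Skorokhod map for normal reflection in a convex polyhedron is continuous in the uniform norm \cite{Tan,DI}. Hence the rescaled process converges to a normally reflected Brownian motion $\xi$ in the cone, started at the apex.

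By scaling, $e^{-s/2}\xi(e^s)$ is a stationary reflected Ornstein--Uhlenbeck process. The density proportional to $e^{-|z|^2/4}$ on the cone is reversible for this process. It is the only invariant law, since two copies driven by the same noise approach each other exponentially fast, by convexity. Therefore $\xi(1)$ has the law of $Z^n$.

{\bf Step 3.} Let $G$ be a bounded Lipschitz function of finitely many coordinates. By \eqref{eq:mono}, \eqref{eq:small} and Step 2,
\[
\lim_{n\to\infty}\limsup_{t\to\infty}\big|\E\,G(h(t)/\sqrt t)-\E\,G(Z^n)\big|=0.
\]
By Step 1, $\E Z_1^n\le4\sqrt{Q_1}$, so the laws of the $Z^n$ are tight. It follows that $Z^n$ and $h(t)/\sqrt t$ converge to the same limit $Z$. Finally, $Z_1$ stochastically dominates the half-normal variable $Z_1^1$, so it is not constant. \qed

\appendix
\section{Appendix}

Let $\varphi$ and $\bar\Phi$ be the standard normal density and tail, and put
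\[
f(\xi)=\int_\xi^\infty\bar\Phi=\varphi(\xi)-\xi\bar\Phi(\xi).
\]
Fix $\alpha\in(0,1)$. For $t,\kappa>0$, define $\xi=\xi(t,\kappa)$ by $\sqrt tf(\xi)=\kappa$, and set
\[
P=\bar\Phi(\xi),\qquad u=\frac1P-1,\qquad H=\sqrt t\,\xi+\kappa,\qquad
I(t,\kappa)=\int_{\kappa/2}^\infty z^{-\alpha}u(t,z)\,dz.
\]
Note that $P\to0$ as $\kappa\to0$, and that $u$ decreases to $0$ as $t\to0$.

\begin{lemma}\label{gauss}
\begin{enumerate}
\item[(a)] The functions $u$ and $\partial_tu$ are positive and decreasing in $\kappa$, with Gaussian decay. Moreover,
\[
H=\int_\kappa^\infty u(t,z)\,dz,\qquad\partial_\kappa P=2\int_\kappa^\infty\partial_tu(t,z)\,dz.
\]
\item[(b)] For fixed $\kappa$, as $t\to\infty$, $u\sim b_t/\kappa$ and $H=b_t(a_t-\log\kappa+o(1))$.
\item[(c)] As $t\to\infty$, $I(t,\kappa)\le b_t(C\kappa^{-\alpha}+o(1))$, uniformly in $\kappa>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\partial_\kappa\xi=-1/(\sqrt t\,\bar\Phi(\xi))$ and $\partial_t\xi=f(\xi)/(2t\bar\Phi(\xi))$. With $\psi=\varphi/\bar\Phi$, this gives
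\[
\partial_\kappa H=-u,\qquad\partial_tH=\frac{\psi(\xi)}{2\sqrt t}=\frac12\partial_\kappa P,\qquad
\partial_tu=\frac{\psi'(\xi)}{2t\bar\Phi(\xi)}.
\]
As $\kappa\to\infty$, we have $\xi\sim-\kappa/\sqrt t$, and both $H=\sqrt tf(-\xi)$ and $\partial_tH$ vanish. The function $\psi$ is strictly increasing and convex \cite{Sam}. This proves (a).

As $\xi\to\infty$, $f(\xi)\sim\varphi(\xi)/\xi^2$ and $\bar\Phi(\xi)\sim\xi f(\xi)$. So, for fixed $\kappa$,
\[
\xi^2=\log t-2\log\log t-\log(2\pi)-2\log\kappa+o(1),
\]
and (b) follows.

For $z\le t^{1/4}$ and large $t$, we have $\xi(t,z)\ge\frac12\sqrt{\log t}$. Since $\bar\Phi(\xi)\ge\xi f(\xi)$, this gives $u(t,z)\le2b_t/z$. The range $z>t^{1/4}$ contributes at most
\[
t^{-\alpha/4}H(t,t^{1/4})=O\big(t^{1/2-\alpha/4}\sqrt{\log t}\big)=o(b_t)
\]
to $I$. This proves (c).
\end{proof}

\begin{lemma}\label{quad}
Let $0<\kappa_1<\kappa_2<\cdots$ satisfy $\kappa_j=j+O(j^{1-\alpha})$. There is a constant $C$ such that, for every $\kappa>0$ and every continuous, nonincreasing $g\ge0$ which is integrable at infinity,
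\[
\Big|\sum_{j:\,\kappa_j>\kappa}g(\kappa_j)-\int_\kappa^\infty g(z)\,dz\Big|\le C\int_{\kappa/2}^\infty z^{-\alpha}g(z)\,dz.
\]
\end{lemma}

\begin{proof}
The function $g$ is a mixture of indicators of intervals $(0,z_0)$, so it suffices to consider one such indicator. If $z_0\le\kappa$, the left side vanishes. Otherwise, it is at most $Cz_0^{1-\alpha}$, because $|\#\{j:\kappa_j\le z\}-z|\le Cz^{1-\alpha}$ for all $z>0$. The integral on the right is then at least $\int_{z_0/2}^{z_0}z^{-\alpha}\,dz\ge z_0^{1-\alpha}/2$.
\end{proof}

\end{document}
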